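\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Hypercubes are Chromatically Unique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

The chromatic polynomial $P(G,m)$ counts the proper $m$-colorings of a graph $G$. A graph is chromatically unique if this polynomial determines it up to isomorphism, a notion introduced by Chao and Whitehead in 1978. In 2004, de Mier and Noy proved that the hypercube $Q_d$ is determined by its Tutte polynomial. This leaves the question of whether the chromatic polynomial alone suffices. We show that it does for every $d$. Moreover, when $d \geq 8$, the first $2\lfloor d/2 \rfloor$ coefficients of $P(Q_d,m)$ already determine $Q_d$ among bipartite graphs on $2^d$ vertices, and this number of coefficients is best possible. We also show that every folded cube of even dimension at least 10 is chromatically unique.

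\end{abstract}

\section{Introduction}\label{intro}

Our graphs are finite and simple, and terms that we do not define can be found in~\cite{W01}. We write $\N$ for the set of positive integers and $G[S]$ for the subgraph of $G$ induced by $S \subseteq V(G)$. The number of induced subgraphs of $G$ isomorphic to $H$ is $\ind(H,G)$. A \emph{hole} is an induced cycle of length at least 4, a \emph{$k$-hole} is a hole of length $k$, and a \emph{square} is a 4-hole. A \emph{2-path} is a path with two edges. A \emph{clique cutset} of $G$ is a clique, possibly empty, whose deletion leaves a disconnected graph. An \emph{atom} is a nonempty graph with no clique cutset.

The \emph{hypercube} $Q_d$ has vertex set $\Z_2^d$, and $x$ is adjacent to $x+e_i$ for each standard basis vector $e_i$. We call $i$ the \emph{direction} of this edge, and we write $\dist(x,y)$ for distance in $Q_d$. The automorphism group $\Aut(Q_d)$ is generated by translations and coordinate permutations, and it has order $2^d d!$. For even $j$ with $4 \leq j \leq d$, let $Q_{d,j}$ be the graph obtained from $Q_d$ by identifying each $x$ with $x+e_1+\cdots+e_j$. This is a $d$-regular bipartite graph on $2^{d-1}$ vertices. The graph $Q_{d,d}$ is the \emph{folded $d$-cube}.

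\subsection{Chromatic Polynomials and Chromatic Uniqueness}

The \emph{chromatic polynomial} $P(G,m)$, which goes back to Birkhoff~\cite{B12}, is the polynomial whose value at each $m \in \N$ is the number of proper $m$-colorings of $G$. It determines the numbers of vertices and edges of $G$, and it determines whether $G$ is bipartite, since this happens exactly when $P(G,2)>0$. It does not always determine $G$. For instance, any two trees of the same order have the same chromatic polynomial.

A graph $G$ is \emph{chromatically unique} if every graph with the same chromatic polynomial as $G$ is isomorphic to $G$. Chao and Whitehead~\cite{CW78} began the study of such graphs in 1978. Known examples include cycles~\cite{CW78}, Tur\'{a}n graphs~\cite{CN82}, and the complete bipartite graphs $K_{p,q}$ with $p,q \geq 2$~\cite{TK90}. See~\cite{DKT05, KT90, N03} for surveys. Bollob\'{a}s, Pebody, and Riordan~\cite{BPR00} conjectured that almost all graphs are chromatically unique, but proving uniqueness for a given family is often difficult.

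A common approach is to express the leading coefficients of $P(G,m)$ through counts of small subgraphs. This approach originates with Whitney~\cite{W32}, and Farrell~\cite{F80} gave explicit formulas for the first five coefficients. Biggs~\cite{B93} presents a multiplicative expansion of $P(G,m)$ over induced subgraphs in which graphs with a clique cutset play no role. Morgan and Vena~\cite{MV24} recently gave a systematic way to express each coefficient through counts of induced atoms.

\subsection{Recognizing Hypercubes from Graph Polynomials}

Hypercubes have many structural characterizations (see, e.g.,~\cite{BCN89, M79}). The result closest to ours concerns the two-variable Tutte polynomial, from which the chromatic polynomial of a connected graph is obtained by specialization.

\begin{thm}[\cite{MN04}] \label{thm: tutte}
For each $d \geq 2$, a connected graph with the same Tutte polynomial as $Q_d$ is isomorphic to $Q_d$.
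\end{thm}

Liao and Hou~\cite{LH14} later proved that $Q_d$ is also determined by its subgraph component polynomial, another polynomial in two variables. Both results rest on the following characterization: a connected $d$-regular graph with $2^d$ vertices, $2^{d-2}\binom{d}{2}$ cycles of length 4, and no subgraph $K_{2,3}$ is isomorphic to $Q_d$.

To apply this characterization one must first know that the graph is regular. For Theorem~\ref{thm: tutte} this is possible because the Tutte polynomial determines the edge-connectivity~\cite{MN04}. The chromatic polynomial does not detect regularity in general. For example, two disjoint edges have the same chromatic polynomial as a 2-path together with an isolated vertex. To our knowledge, the following question has remained open.

\begin{ques} \label{ques: cube}
Is $Q_d$ chromatically unique for every $d \in \N$?
\end{ques}

\subsection{Summary of Results}

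Our main result gives a positive answer to Question~\ref{ques: cube}, and so it strengthens Theorem~\ref{thm: tutte}.

\begin{thm} \label{thm: cube}
Suppose $d \geq 3$, $n=2^d$, and $\ell = \max\{8, 2\lfloor d/2 \rfloor\}$. If $G$ is a bipartite graph on $n$ vertices and
$$P(G,m)-P(Q_d,m) = O(m^{n-\ell}) \; \; \text{as $m \rightarrow \infty$,}$$
then $G$ is isomorphic to $Q_d$. Consequently, $Q_d$ is chromatically unique for every $d \in \N$.
\end{thm}

The hypothesis says that the first $\ell$ coefficients of the two polynomials agree. Thus only about $\log_2 n$ coefficients are needed. For every $d \geq 8$ the value of $\ell$ is best possible: Proposition~\ref{pro: quotient} below shows that the disjoint union of two copies of $Q_{d,\ell}$ shares its first $\ell-1$ coefficients with $Q_d$.

The proof does not establish regularity in advance. We show that three consecutive coefficients, the sixth through the eighth, force equality in two inequalities, one concerning 6-holes and one concerning 8-holes. The cases of equality produce locally injective homomorphisms from $Q_d$ to $G$. If one of these is not injective, then $G$ has a hole that does not come from $Q_d$. The shortest such holes all change one coefficient in the same direction, and nothing else can cancel this change.

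The same argument applies to a second family.

\begin{thm} \label{thm: folded}
The folded $d$-cube is chromatically unique for every even $d \geq 10$.
\end{thm}

Our proofs rely on bipartiteness, and they do not cover folded cubes of odd dimension. It would be interesting to know whether these graphs, and the Cartesian powers of $K_q$ with $q \geq 3$, are chromatically unique.

\section{Proofs of Results} \label{main}

We use two classical facts about chromatic polynomials. For $A \subseteq E(G)$, let $r(A)$ be the largest number of edges in a forest contained in $A$.

\begin{thm}[\cite{W32}] \label{thm: whitney}
If $G$ has $n$ vertices, then $P(G,m) = \sum_{A \subseteq E(G)} (-1)^{|A|} m^{n-r(A)}$.
\end{thm}

\begin{pro}[see~\cite{DKT05}] \label{pro: glue}
If $G = G_1 \cup G_2$ and $G_1 \cap G_2$ is a complete graph, possibly with no vertices, then $P(G,m)P(G_1 \cap G_2,m) = P(G_1,m)P(G_2,m)$.
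\end{pro}

Here the graph with no vertices has chromatic polynomial 1. Let
$$F(G) = z^{|V(G)|}P(G,1/z) = \sum_{A \subseteq E(G)} (-1)^{|A|} z^{r(A)}.$$
This polynomial in $z$ has constant term 1, so $\log F(G)$ is a formal power series. Two graphs $G$ and $G'$ of the same order share the first $\ell$ coefficients of their chromatic polynomials if and only if $\log F(G) \equiv \log F(G') \pmod{z^\ell}$. For a graph $H$, define
$$\varphi(H) = \sum_{S \subseteq V(H)} (-1)^{|V(H)|-|S|} \log F(H[S]).$$
By inclusion-exclusion,
\begin{equation} \label{eq: expansion}
\log F(G) = \sum_{S \subseteq V(G)} \varphi(G[S]).
\end{equation}
When $|V(H)| \geq 3$, let $\kappa(H) = \sum_B (-1)^{|B|}$, where $B$ ranges over the edge sets of the 2-connected spanning subgraphs of $H$.

The first two statements of the next lemma are a form of the known induced subgraph expansion~\cite{B93, MV24}. We prove the version that we need.

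\begin{lem} \label{lem: expansion}
Let $H$ be a graph on $h$ vertices. \\
(i) If $H$ has a clique cutset, then $\varphi(H)=0$. \\
(ii) If $h \geq 3$, then $\varphi(H) \equiv \kappa(H) z^{h-1} \pmod{z^h}$. \\
(iii) If $H$ is an even cycle, then $\kappa(H)=1$. If $H$ is bipartite and consists of a hole and one further vertex of degree $p \geq 2$, then $\kappa(H)=p-1$.
\end{lem}

\begin{proof}
For (i), partition $V(H)$ into a clique $K$ and nonempty sets $X$ and $Y$ with no edges between $X$ and $Y$. By Proposition~\ref{pro: glue}, each $S \subseteq V(H)$ satisfies
$$\log F(H[S]) = \log F(H[S-X]) + \log F(H[S-Y]) - \log F(H[S \cap K]).$$
Each of the three terms on the right is unaffected by whether some fixed vertex belongs to $S$. So each has alternating sum zero.

For (ii), expand the logarithm as
$$\log F(H) = \sum_{j \geq 1} \frac{(-1)^{j-1}}{j} \sum_{(A_1, \ldots, A_j)} \; \prod_{i=1}^j (-1)^{|A_i|} z^{r(A_i)},$$
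where the $A_i$ are nonempty subsets of $E(H)$. Let $\psi(B)$ be the sum of the terms with $A_1 \cup \cdots \cup A_j = B$. We identify an edge set with the graph formed by its edges and their endpoints. By inclusion-exclusion, $\varphi(H)$ is the sum of $\psi(B)$ over all $B$ that cover $V(H)$, and
$$\psi(B) = \sum_{B' \subseteq B} (-1)^{|B|-|B'|} \log F(B').$$
Suppose $B$ has more than one block, and let $B_1$ be the edge set of one of them. Then $\log F(B') = \log F(B' \cap B_1) + \log F(B'-B_1)$ for each $B' \subseteq B$, and so $\psi(B)=0$.

Now suppose $B$ is 2-connected. We claim that $r(A)+r(A')>r(B)$ whenever $A$ and $A'$ are nonempty and have union $B$. If they intersect, this follows from the submodularity of $r$. If they are disjoint, some cycle in $B$ meets both. Extend its two parts to maximal forests in $A$ and $A'$. The union of these forests is a connected spanning subgraph of $B$ containing a cycle, which proves the claim. It follows that every term of $\psi(B)$ with $j \geq 2$ has degree greater than $r(B)$. When $B$ covers $V(H)$ we therefore have $\psi(B) \equiv (-1)^{|B|}z^{h-1} \pmod{z^h}$, and (ii) follows.

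The first part of (iii) is immediate. In the second part, every edge of the hole has an endpoint of degree 2 in $H$. So a spanning subgraph is 2-connected exactly when it contains the hole and at least two of the other $p$ edges. Hence $\kappa(H) = \sum_{i=2}^p (-1)^i \binom{p}{i} = p-1$.
\end{proof}

\begin{lem} \label{lem: compare}
Suppose $\log F(G) \equiv \rho \log F(G') \pmod{z^\ell}$ for a real number $\rho$, and suppose $3 \leq h \leq \ell$. If $\ind(H,G) = \rho \ind(H,G')$ for every atom $H$ with fewer than $h$ vertices, then
$$\sum_H \kappa(H) \ind(H,G) = \rho \sum_H \kappa(H) \ind(H,G'),$$
where the sums are over the atoms on $h$ vertices, up to isomorphism.
\end{lem}

\begin{proof}
Use~(\ref{eq: expansion}) to compute the coefficient of $z^{h-1}$ in $\log F(G) - \rho \log F(G')$. By Lemma~\ref{lem: expansion}, only atoms with at most $h$ vertices contribute. The contributions of those with fewer than $h$ vertices cancel.
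\end{proof}

The next lemma lets us build a triangle-free atom one hole at a time.

\begin{lem} \label{lem: ear}
Suppose $H$ is a triangle-free atom and $J \neq H$ is a 2-connected induced subgraph of $H$. Then $H$ has a hole $C$, not contained in $J$, such that $C \cap J$ is a path with at least three vertices.
\end{lem}

\begin{proof}
Let $D$ be a component of $H-V(J)$. The vertices of $J$ with a neighbor in $D$ do not form a clique, since such a clique would have at most two vertices and would separate $D$ from the rest of $J$. So we may choose a shortest path $p_1 \ldots p_t$ in $D$ such that $p_1$ has a neighbor $u \in V(J)$, $p_t$ has a neighbor $v \in V(J)$, and $u$ and $v$ are distinct and nonadjacent. This path is induced.

If $t=1$, take a shortest path in $J$ joining two distinct neighbors of $p_1$. It has at least three vertices since $H$ is triangle-free, and together with $p_1$ it forms the required hole.

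Suppose $t \geq 2$. Then no vertex of $D$ has two neighbors in $J$. If $w \in V(J)$ is adjacent to $p_i$ with $1<i<t$, the minimality of $t$ shows that $w$ is adjacent to both $u$ and $v$. Two such vertices would be nonadjacent, which would again contradict minimality. So there is at most one such $w$. Since $J$ is 2-connected, it has a $u,v$-path that avoids $w$ if $w$ exists. A shortest such path forms the required hole with $p_1 \ldots p_t$.
\end{proof}

Our last preliminary result gives the sharpness of Theorem~\ref{thm: cube}, and it is also used for Theorem~\ref{thm: folded}.

\begin{pro} \label{pro: quotient}
If $j$ is even and $4 \leq j \leq d$, then $2\log F(Q_{d,j}) \equiv \log F(Q_d) \pmod{z^{j-1}}$.
\end{pro}

\begin{proof}
Let $w=e_1+\cdots+e_j$. The quotient map $\pi: Q_d \rightarrow Q_{d,j}$ is a double covering. Suppose $Q_d[S]$ is connected and $|S|<j$. For $x,y \in S$ we have $\dist(x,y) \leq j-2$, and so $\dist(x,y+w) \geq 2$. Thus $\pi$ maps $Q_d[S]$ isomorphically onto an induced subgraph of $Q_{d,j}$. Each connected induced subgraph of $Q_{d,j}$ with fewer than $j$ vertices arises from exactly two such sets $S$, namely the vertex sets of the two trees lying over a fixed spanning tree. Hence $\ind(H,Q_d) = 2\ind(H,Q_{d,j})$ for every atom $H$ with fewer than $j$ vertices. Now apply~(\ref{eq: expansion}) and Lemma~\ref{lem: expansion}.
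\end{proof}

\subsection{Proof of Theorem~\ref{thm: cube}} \label{cube}

We work in a setting that covers both of our theorems. Until the end of Lemma~\ref{lem: injective}, suppose that $d \geq 3$, $\ell \geq 8$, and $G$ is a bipartite graph on $n \geq 1$ vertices such that
\begin{equation} \label{eq: setting}
\log F(G) \equiv \rho \log F(Q_d) \pmod{z^\ell}, \; \; \text{where } \rho = n/2^d.
\end{equation}
Call a graph $H$ \emph{balanced} if $\ind(H,G) = \rho \ind(H,Q_d)$. Nonbipartite graphs and $K_1$ are clearly balanced, and the coefficient of $z$ in~(\ref{eq: setting}) shows that $K_2$ is balanced. Every other bipartite atom is 2-connected and contains a hole. Since $Q_d$ itself satisfies~(\ref{eq: setting}), whatever we prove about $G$ also holds for $Q_d$.

A \emph{$j$-cube} is an induced subgraph of $G$ isomorphic to $Q_j$. For $j \geq 2$, a \emph{$j$-frame} is a tuple $(v;u_1, \ldots, u_j)$ such that $u_1, \ldots, u_j$ are distinct neighbors of $v$ and each 2-path $u_ivu_p$ with $i \neq p$ lies in a square.

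\begin{lem} \label{lem: small}
The graph $G$ has the following properties. \\
(i) Any two vertices have at most two common neighbors. In particular, each 2-path lies in at most one square. \\
(ii) Every atom with at most seven vertices is balanced, and so is $Q_3$. \\
(iii) The vertices of each 3-frame lie in a 3-cube. \\
(iv) The cycle $C_8$ is balanced.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem: compare} with $h=4, \ldots, 8$ in turn, taking the values of $\kappa$ from Lemma~\ref{lem: expansion}(iii). The only bipartite atom with three or four vertices is $C_4$, so $C_4$ is balanced.

A bipartite atom with at least five vertices contains $K_{2,3}$ or a hole of length at least 6. Indeed, it contains a hole, and if that hole is a square, we apply Lemma~\ref{lem: ear} to it. So the only bipartite atom with five vertices is $K_{2,3}$. Since $\kappa(K_{2,3})=1$ and $Q_d$ contains no $K_{2,3}$, we get $\ind(K_{2,3},G)=0$. Every $K_{2,3}$ in a bipartite graph is induced, so (i) holds. From now on, every induced atom of $G$ with at least five vertices contains a hole of length at least 6. Taking $h=6$ shows that $C_6$ is balanced.

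The vertices of a 6-hole $C$ split into two independent sets of size three, which we call its \emph{triples}. A \emph{cap} of a triple is a vertex adjacent to all three of its members. An induced atom of $G$ with seven vertices consists of a 6-hole and a vertex with two or three neighbors in one triple. Call these two graphs $W_2$ and $W_3$ respectively. Both are atoms, and $\kappa(W_2)=1$ and $\kappa(W_3)=2$. The graph $W_2$ has exactly two 6-holes, and $W_3$ has exactly one. Let $a_p(C)$ be the number of vertices outside $C$ with exactly $p$ neighbors in $C$. Summing over the 6-holes of $G$, we obtain
$$\ind(W_2,G)+2\ind(W_3,G) = \sum_C \left( \frac{a_2(C)}{2} + 2a_3(C) \right).$$
By (i), two members of a triple have at most one common neighbor outside $C$. So a triple with a cap contributes exactly 2 to this sum, and a triple without a cap contributes at most $3/2$. Therefore
$$\ind(W_2,G)+2\ind(W_3,G) \leq 4\ind(C_6,G),$$
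with equality if and only if every triple of every 6-hole has a cap.

Equality holds for $Q_d$, since each 6-hole of $Q_d$ is obtained by deleting two opposite vertices from a 3-dimensional subcube. Since $C_6$ is balanced, Lemma~\ref{lem: compare} with $h=7$ shows that equality holds for $G$. Thus each triple has exactly one cap, $\ind(W_2,G)=0$, and $\ind(W_3,G)=2\ind(C_6,G)$. Also, by (i), a cap of a triple of $C$ is not adjacent to any vertex outside $C$ that has a neighbor in the other triple. So $C$ and its two caps induce a 3-cube, and this is the only 3-cube containing $C$. Since $Q_3$ has four 6-holes, $\ind(Q_3,G)=\ind(C_6,G)/4$. This proves (ii).

For (iii), let $(v;u_1,u_2,u_3)$ be a 3-frame, and let $u_{ip}$ be the fourth vertex of the square through $u_ivu_p$. By (i), no $u_{ip}$ is adjacent to all of $u_1,u_2,u_3$. So $u_1u_{12}u_2u_{23}u_3u_{13}$ is a 6-hole, and $v$ is one of its caps.

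For (iv), it is enough to show that every induced atom $H$ of $G$ with eight vertices is $C_8$ or $Q_3$, since we can then take $h=8$ and use (ii). Suppose $H$ is not $C_8$. Then $H$ consists of a 6-hole $C$ and two further vertices $x$ and $y$, each of degree at least 2. If $x$ and $y$ are nonadjacent, they are the two caps of $C$, and $H$ is $Q_3$.

Suppose $x$ and $y$ are adjacent. They have neighbors in different triples of $C$. As observed above, neither is then a cap, so each has exactly one neighbor in $C$. These two neighbors are nonadjacent since $H$ has no clique cutset. Hence $H$ is the union of three internally disjoint paths $ua_ib_iv$ with $i \in \{1,2,3\}$, any two of which form a 6-hole. Let $c$ and $c'$ be the caps of $\{u,b_1,b_2\}$ and $\{u,b_1,b_3\}$. Both are common neighbors of $u$ and $b_1$ other than $a_1$, so $c=c'$. Now $c$ and $v$ are distinct vertices adjacent to $b_1$, $b_2$, and $b_3$, contrary to (i).
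\end{proof}

Call $S \subseteq V(G)$ \emph{closed} if every square with three vertices in $S$ has all four vertices in $S$. The \emph{closure} of a subgraph is the smallest closed set containing its vertices. By Lemma~\ref{lem: small}(i), the vertex set of any $j$-cube is closed. We will repeatedly use the following observation.

\medskip

\noindent $(*)$ \emph{If $X$ is a $j$-cube and $Y$ is a connected subgraph of $X$ with an edge in each of the $j$ directions of $X$, then the closure of $Y$ is $V(X)$.}

\medskip

To see this, identify $X$ with $Q_j$. The closure $S$ of $Y$ induces a connected subgraph of $X$. If $x,x+e_i \in S$ and $y \in S$ is adjacent to $x$, then $y+e_i \in S$. So $S+e_i=S$ for each $i$, which proves $(*)$. In particular, the 3-cube in Lemma~\ref{lem: small}(iii) is unique, and the induced copies of $Q_j$ in a hypercube are exactly its $j$-dimensional subcubes.

A \emph{$j$-chart} is a homomorphism from $Q_j$ to $G$ that is injective on the neighborhood of each vertex. The next lemma adapts a standard construction of coverings by hypercubes (see~\cite[Section 4.3]{BCN89}) to graphs in which a 2-path need not lie in a square.

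\begin{lem} \label{lem: charts}
For $j \geq 2$, the map $f \mapsto (f(0);f(e_1), \ldots, f(e_j))$ is a bijection from the $j$-charts to the $j$-frames. Moreover, the vertices of each 4-frame lie in a 4-cube.
\end{lem}

\begin{proof}
Given a $j$-frame $\omega=(v;u_1, \ldots, u_j)$, let $\sigma_i(\omega) = (u_i;u'_1, \ldots, u'_j)$, where $u'_i=v$ and, for $p \neq i$, $u'_p$ is the fourth vertex of the square through $u_ivu_p$. By Lemma~\ref{lem: small}(iii), $\sigma_i(\omega)$ is a $j$-frame. Clearly $\sigma_i^2$ is the identity. We also have $\sigma_i\sigma_p=\sigma_p\sigma_i$. Indeed, each entry of the two resulting frames is computed inside the square through $u_ivu_p$ or inside the 3-cube through $v,u_i,u_p,u_q$ for some $q$, and there $\sigma_i$ and $\sigma_p$ act as translations.

So $\Z_2^j$ acts on the $j$-frames, with $e_i$ acting as $\sigma_i$. Let $f(x)$ be the first entry of $x \cdot \omega$. Then
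$$x \cdot \omega = (f(x);f(x+e_1), \ldots, f(x+e_j)),$$
and so $f$ is a $j$-chart that maps to $\omega$. Conversely, any $j$-chart sends squares to squares, so its frame at $x+e_i$ is obtained by applying $\sigma_i$ to its frame at $x$. It is therefore determined by its frame at any one vertex.

By this uniqueness and Lemma~\ref{lem: small}(iii), each 3-chart is an isomorphism onto a 3-cube. So a 4-chart $f$ sends two vertices at distance 2 or 3 to distinct nonadjacent vertices. Suppose $x$ and $y$ are at distance 4. Then $f(x)$ and $f(y)$ are nonadjacent since $G$ is bipartite. They are distinct since otherwise $f(x)$ would be adjacent to the image of a neighbor of $y$. Hence $f$ is an isomorphism onto a 4-cube.
\end{proof}

We now count 8-holes. This step takes the place of regularity.

\begin{lem} \label{lem: eight}
For each 2-frame $(v;u_1,u_2)$ there is exactly one set $\{u_3, \ldots, u_d\}$ such that $(v;u_1, \ldots, u_d)$ is a $d$-frame. Consequently, $G$ has exactly $n \cdot d!$ $d$-charts.
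\end{lem}

\begin{proof}
We first count the 8-holes in a hypercube. A closed walk of length 8 in a hypercube traces a hole if and only if every three cyclically consecutive edges have distinct directions. In that case exactly four directions occur, each twice, and the two occurrences are at cyclic distance 3 or 4. There are seven ways to split $\Z_8$ into pairs with differences $\pm 3$ or 4. To see this, multiply by 3, so that the differences become $\pm 1$ or 4. Then two splittings have no pair of difference 4, four have two such pairs, and one has four. Each hole is traced by 16 closed walks, so $Q_4$ has $16 \cdot 7 \cdot 4!/16 = 168$ holes of length 8. Also, $\ind(C_8,Q_d) = 168 \cdot 2^{d-4}\binom{d}{4}$.

Let $t$ be the number of squares in $G$, and for each square $s$ let $c_s$ be the number of 3-cubes containing $s$. Since $C_4$, $Q_3$, and $C_8$ are balanced,
\begin{equation} \label{eq: counts}
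t = \frac{nd(d-1)}{8}, \qquad \sum_s c_s = (d-2)t, \qquad \ind(C_8,G) = 7t\binom{d-2}{2}.
\end{equation}

Suppose distinct 3-cubes $K$ and $K'$ contain the square $s=s_0s_1s_2s_3$, with indices taken modulo 4. Let $a_i$ and $b_i$ be the neighbors of $s_i$ outside $s$ in $K$ and $K'$ respectively. By $(*)$, the cubes have no common vertex outside $s$. No $a_i$ is adjacent to any $b_p$: otherwise $p=i \pm 1$ by bipartiteness, and the square $a_is_is_pb_p$ has exactly three vertices in $K'$. So $K \cup K'$ is an induced subgraph with 12 vertices. It determines the pair $\{K,K'\}$, because $s$ is formed by its vertices of degree 4. The number of such pairs is $N=\sum_s \binom{c_s}{2}$.

Call the pair \emph{filled} if some 2-path $a_is_ib_i$ lies in a square. In this case $(s_i;s_{i-1},s_{i+1},a_i,b_i)$ is a 4-frame. By Lemma~\ref{lem: charts} and $(*)$, $K \cup K'$ then lies in exactly one 4-cube. Conversely, a 4-cube contains exactly 24 pairs, one for each of its squares, and they are all filled. So if $N_0$ pairs are unfilled, $G$ has $(N-N_0)/24$ 4-cubes. By $(*)$, the vertex set of each 4-cube is the closure of each of its 168 holes of length 8.

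If the pair is unfilled, then $V(K \cup K')$ is closed, since every 2-path in $K \cup K'$ other than the paths $a_is_ib_i$ lies in $K$ or in $K'$. The graph $K \cup K'$ contains the eight 8-holes
$$s_i \, a_i \, a_{i \pm 1} \, a_{i+2} \, s_{i+2} \, b_{i+2} \, b_{i \pm 1} \, b_i,$$
where $i \in \{0,1\}$ and the two signs are chosen independently. Applying $(*)$ to $K$ and to $K'$ shows that each of these holes has closure $V(K \cup K')$.

Holes with different closures are different. So, by convexity and the second equation in~(\ref{eq: counts}),
$$\ind(C_8,G) \geq 168 \cdot \frac{N-N_0}{24} + 8N_0 = 7\sum_s \binom{c_s}{2} + N_0 \geq 7t\binom{d-2}{2} + N_0.$$
By the third equation in~(\ref{eq: counts}), $N_0=0$ and equality holds throughout. Since $x(x-1)/2$ is strictly convex, $c_s=d-2$ for every square $s$.

Now fix a 2-frame $(v;u_1,u_2)$. The vertices $u$ for which $(v;u_1,u_2,u)$ is a 3-frame correspond bijectively to the 3-cubes containing the square through $u_1vu_2$. So there are exactly $d-2$ of them, say $u_3, \ldots, u_d$. Any two of these cubes lie in a common 4-cube, and so $(v;u_1, \ldots, u_d)$ is a $d$-frame. This proves the first assertion. There are $8t$ 2-frames, and hence $8t(d-2)! = n \cdot d!$ $d$-frames. Lemma~\ref{lem: charts} completes the proof.
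\end{proof}

It remains to control the vertices that a $d$-chart can identify. The following fact is proved by induction along paths, using injectivity on neighborhoods.

\medskip

\noindent $(**)$ \emph{Suppose $f$ is a $d$-chart, and $\alpha$ and $\beta$ are homomorphisms from a connected graph to $Q_d$ with $f\alpha=f\beta$. If $\alpha$ and $\beta$ agree at one vertex, then $\alpha=\beta$.}

\medskip

A \emph{lift} of a subgraph $H$ of $G$ is a pair $(f,\alpha)$ such that $f$ is a $d$-chart, $\alpha: H \rightarrow Q_d$ is a homomorphism, and $f(\alpha(v))=v$ for every $v \in V(H)$. We call $H$ \emph{liftable} if it has a lift. Each $\gamma \in \Aut(Q_d)$ acts on the lifts of $H$ by sending $(f,\alpha)$ to $(f\gamma^{-1},\gamma\alpha)$.

\begin{lem} \label{lem: lifts}
If $H$ is a connected liftable subgraph of $G$ with at least three vertices, then $\Aut(Q_d)$ acts freely and transitively on the lifts of $H$.
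\end{lem}

\begin{proof}
Let $(f,\alpha)$ and $(g,\beta)$ be lifts of $H$, and let $u_1vu_2$ be a 2-path in $H$. The frame of $f$ at $\alpha(v)$ and the frame of $g$ at $\beta(v)$ both have first entry $v$ and contain $u_1$ and $u_2$. By Lemma~\ref{lem: eight}, they differ only in the order of their last $d$ entries. So there is a $\gamma \in \Aut(Q_d)$ such that $\gamma(\beta(v))=\alpha(v)$ and the charts $f\gamma$ and $g$ have the same frame at $\beta(v)$. Then $f\gamma=g$ by Lemma~\ref{lem: charts}, and $\gamma\beta=\alpha$ by $(**)$. This proves transitivity. If $\gamma$ fixes $(f,\alpha)$, then $f\gamma=f$ and $\gamma$ fixes a vertex, so $\gamma$ is the identity by $(**)$.
\end{proof}

\begin{lem} \label{lem: injective}
If $f$ is a $d$-chart and $1 \leq \dist(x,y) \leq \ell$, then $f(x) \neq f(y)$.
\end{lem}

\begin{proof}
Let $k$ be the length of a shortest hole of $G$ that is not liftable, with $k=\infty$ if every hole is liftable. We first show that every $d$-chart $f$ has the following two properties.

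\medskip

\noindent (a) If $2 \leq \dist(x,y) < k-1$, then $f(x)$ and $f(y)$ are nonadjacent. \\
(b) If $1 \leq \dist(x,y) < k$, then $f(x) \neq f(y)$.

\medskip

Call a pair $x,y$ \emph{bad} if $\dist(x,y) \geq 2$ and $f(x)$ is adjacent to $f(y)$. If $x \neq y$ and $f(x)=f(y)$, then $\dist(x,y) \geq 3$, and moving $y$ one step toward $x$ gives a bad pair. So (a) implies (b). To prove (a), suppose $x_0 \ldots x_p$ is a shortest path in $Q_d$ whose ends form a bad pair. By minimality and the preceding observation, $f(x_0), \ldots, f(x_p)$ are distinct and form a hole $C$ of length $p+1$. Suppose $C$ is liftable. Applying Lemma~\ref{lem: lifts} to the path $f(x_0) \ldots f(x_p)$, we can move a lift of $C$ to one that sends each $f(x_i)$ to $x_i$. Then $x_0$ is adjacent to $x_p$, which is false. So $p+1 \geq k$, and (a) holds.

By (b), it suffices to prove that $k>\ell$. Suppose for a contradiction that $k \leq \ell$. We will use the fact that a 2-connected graph with at most $k$ vertices has diameter at most $k/2$, which is less than $k-1$.

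We claim that every induced atom $H$ of $G$ with $4 \leq |V(H)| \leq k$, other than a $k$-hole, is liftable. All holes of $H$ have length less than $k$, so they are liftable. We may therefore choose a maximal liftable 2-connected induced subgraph $J$ of $H$. Suppose $J \neq H$, and let $C$ be a hole given by Lemma~\ref{lem: ear}. By Lemma~\ref{lem: lifts} applied to the path $C \cap J$, there are lifts of $J$ and $C$ that use the same chart $f$ and agree on $C \cap J$. They combine to give a lift $(f,\alpha)$ of $J \cup C$. Since $J \cup C$ is 2-connected, any two of its vertices $u$ and $v$ satisfy $\dist(\alpha(u),\alpha(v)) < k-1$. If $uv \in E(G)$, then (a) shows that $\alpha(u)$ and $\alpha(v)$ are adjacent. So $(f,\alpha)$ is a lift of $G[V(J) \cup V(C)]$. This contradicts the maximality of $J$ and proves the claim.

Next, fix any atom $H$ with $4 \leq |V(H)| \leq k$, now allowing $H=C_k$. We count the lifts of all induced copies of $H$ in $G$. If $(f,\alpha)$ is such a lift, then the image of $\alpha$ induces a copy of $H$ in $Q_d$. Conversely, by (a) and (b), every $d$-chart maps every induced copy of $H$ in $Q_d$ isomorphically onto an induced subgraph of $G$. So, by Lemma~\ref{lem: eight}, the number of lifts is $n \cdot d! \cdot \ind(H,Q_d)$. By Lemma~\ref{lem: lifts}, each liftable copy has exactly $2^d d!$ lifts. Hence $G$ has exactly $\rho \ind(H,Q_d)$ liftable induced copies of $H$.

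Together with the claim, this shows that every atom with at most $k$ vertices other than $C_k$ is balanced. Since some $k$-hole is not liftable, it also shows that
$$\ind(C_k,G) > \rho \ind(C_k,Q_d).$$
As $k$ is even, $\kappa(C_k)=1$. This contradicts Lemma~\ref{lem: compare} with $h=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: cube}]
The hypotheses give~(\ref{eq: setting}) with $\rho=1$. By Lemma~\ref{lem: eight}, there is a $d$-chart $f$. Suppose $f(x)=f(y)$. Since $G$ is bipartite, $\dist(x,y)$ is even, and so $\dist(x,y) \leq 2\lfloor d/2 \rfloor \leq \ell$. Lemma~\ref{lem: injective} gives $x=y$. Thus $f$ is an injective homomorphism between graphs with the same numbers of vertices and edges, and so it is an isomorphism.

Finally, suppose $d \in \N$ and $G$ is any graph with the same chromatic polynomial as $Q_d$. Then $G$ is bipartite and has $2^d$ vertices and $d2^{d-1}$ edges. For $d \leq 2$ these conditions determine $G$. For $d \geq 3$ the first part of the theorem applies.
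\end{proof}

\subsection{Proof of Theorem~\ref{thm: folded}}

For the folded cube there are only half as many charts as there are automorphisms of $Q_d$. This forces a chart to have a symmetry, and Lemma~\ref{lem: injective} leaves only one possibility for it.

\begin{proof}[Proof of Theorem~\ref{thm: folded}]
Suppose $d \geq 10$ is even and $G$ has the same chromatic polynomial as $Q_{d,d}$. Then $G$ is bipartite, and it has the same numbers of vertices and edges as $Q_{d,d}$. By Proposition~\ref{pro: quotient}, $G$ satisfies~(\ref{eq: setting}) with $\rho=1/2$ and $\ell=d-1 \geq 8$. So the lemmas of Subsection~\ref{cube} apply.

By Lemma~\ref{lem: eight}, $G$ has exactly $2^{d-1}d!$ $d$-charts. Let $f$ be one of them. The $2^d d!$ charts $f\gamma$ with $\gamma \in \Aut(Q_d)$ cannot all be distinct, so $f\gamma=f$ for some $\gamma$ other than the identity. By $(**)$, $\gamma$ fixes no vertex. Lemma~\ref{lem: injective} then gives $\dist(x,\gamma(x))=d$ for every $x$, which means that $\gamma(x)=x+e_1+\cdots+e_d$.

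Therefore $f$ induces a homomorphism from $Q_{d,d}$ to $G$. By Lemma~\ref{lem: injective}, $f$ identifies no two distinct vertices at distance less than $d$, so this homomorphism is injective. Since the two graphs have the same numbers of vertices and edges, it is an isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B93} N. Biggs, \emph{Algebraic Graph Theory}, second edition, Cambridge University Press, 1993.

\bibitem{B12} G. D. Birkhoff, A determinant formula for the number of ways of coloring a map, \emph{Ann. of Math.} 14 (1912), 42--46.

\bibitem{BPR00} B. Bollob\'{a}s, L. Pebody, and O. Riordan, Contraction-deletion invariants for graphs, \emph{J. Combin. Theory Ser. B} 80 (2000), 320--345.

\bibitem{BCN89} A. E. Brouwer, A. M. Cohen, and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{CN82} C.-Y. Chao and G. A. Novacky, On maximally saturated graphs, \emph{Discrete Math.} 41 (1982), 139--143.

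\bibitem{CW78} C.-Y. Chao and E. G. Whitehead, On chromatic equivalence of graphs, in: \emph{Theory and Applications of Graphs}, Lecture Notes in Math. 642, Springer, 1978, 121--131.

\bibitem{DKT05} F. M. Dong, K. M. Koh, and K. L. Teo, \emph{Chromatic Polynomials and Chromaticity of Graphs}, World Scientific, 2005.

\bibitem{F80} E. J. Farrell, On chromatic coefficients, \emph{Discrete Math.} 29 (1980), 257--264.

\bibitem{KT90} K. M. Koh and K. L. Teo, The search for chromatically unique graphs, \emph{Graphs Combin.} 6 (1990), 259--285.

\bibitem{LH14} Y. Liao and Y. Hou, Note on the subgraph component polynomial, \emph{Electron. J. Combin.} 21(3) (2014), P3.27.

\bibitem{MN04} A. de Mier and M. Noy, On graphs determined by their Tutte polynomials, \emph{Graphs Combin.} 20 (2004), 105--119.

\bibitem{MV24} K. Morgan and L. Vena, Expressing the coefficients of the chromatic polynomial in terms of induced subgraphs: a systematic approach, extended abstract, \emph{Discrete Mathematics Days}, Alcal\'{a} de Henares, 2024.

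\bibitem{M79} H. M. Mulder, $(0,\lambda)$-graphs and $n$-cubes, \emph{Discrete Math.} 28 (1979), 179--188.

\bibitem{N03} M. Noy, Graphs determined by polynomial invariants, \emph{Theoret. Comput. Sci.} 307 (2003), 365--384.

\bibitem{TK90} C. P. Teo and K. M. Koh, The chromaticity of complete bipartite graphs with at most one edge deleted, \emph{J. Graph Theory} 14 (1990), 89--99.

\bibitem{W01} D. B. West, \emph{Introduction to Graph Theory}, second edition, Prentice Hall, 2001.

\bibitem{W32} H. Whitney, A logical expansion in mathematics, \emph{Bull. Amer. Math. Soc.} 38 (1932), 572--579.

\end{thebibliography}

\end{document}
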